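\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[a4paper, margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\setlist[enumerate]{label=(\roman*),leftmargin=0.9cm}

\newcommand{\Set}[2]{\{{#1}\mid{#2}\}}
\newcommand{\seq}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\pair}[1]{{\prec}{#1}{\succ}}
\newcommand{\dec}[1]{\ulcorner{#1}\urcorner}
\newcommand{\HH}[1]{\mathrm{H}(#1)}
\newcommand{\Add}[2]{\mathrm{Add}({#1},{#2})}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\On}{\mathrm{Ord}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\LL}{\mathrm{L}}
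\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\LLL}{\mathbb{L}}
\newcommand{\calA}{\mathcal{A}}

\title[$\Pi_1$-definable mad families]{$\Pi_1$-definable mad families in the presence of large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Large cardinals rule out $\Sigma_1$-definitions of almost disjoint families of more than $\kappa$ subsets of $\kappa$, both for $\kappa=\omega_1$ and for sufficiently large cardinals $\kappa$. L\"ucke and M\"uller asked whether they also rule out $\Pi_1$-definitions. We answer both parts of this question negatively, with families that are even maximal. First, a forcing of size less than $\beth_\omega$ adds a maximal almost disjoint family of $\aleph_2$ subsets of $\omega_1$ that is definable by a $\Pi_1$-formula whose only parameter is $\omega_1$. Second, the critical point $\kappa$ of an I0-embedding can carry such a family of size $\kappa^+$ that is defined from the parameter $\kappa$ alone. Schlutzenberg had obtained families of the second kind for large cardinals up to a Woodin limit of Woodin cardinals.
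\end{abstract}

\maketitle

\section{Introduction}

A recurring effect of large cardinal axioms is that sets whose construction requires the Axiom of Choice have no simple definitions. Maximal almost disjoint families of sets of natural numbers are a typical case. Mathias \cite{Mathias} proved that no infinite family of this kind is analytic, and Miller \cite{Miller} constructed a coanalytic one in $\LL$. Large cardinals eliminate Miller's example, and indeed all examples in $\LL(\mathbb{R})$ (see \cite{NN}). The subject of this paper is the corresponding problem at uncountable cardinals, where the outcome turns out to be different.

Let $\kappa$ be an uncountable regular cardinal. A set of unbounded subsets of $\kappa$ is an \emph{almost disjoint family on $\kappa$} if any two of its members have bounded intersection. We call it a \emph{mad family} if it has more than $\kappa$ members and every unbounded subset of $\kappa$ has unbounded intersection with one of them. A class is \emph{$\Sigma_1(z_0,\ldots,z_n)$-definable} if a $\Sigma_1$-formula with parameters $z_0,\ldots,z_n$ defines it in $\langle\VV,\in\rangle$, and likewise for $\Pi_1$ and $\Delta_1$. For families of subsets of $\kappa$, the $\Sigma_1$- and $\Pi_1$-definitions with parameters in $\HH{\kappa}\cup\{\kappa\}$ play the roles of analytic and coanalytic definitions.

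L\"ucke and M\"uller \cite{LM} transferred the theorem of Mathias to this setting. They showed that if $\kappa$ is a measurable limit of measurable cardinals, then no almost disjoint family on $\kappa$ of size greater than $\kappa$ has a $\Sigma_1$-definition with these parameters. They also derived the same conclusion for $\omega_1$ from large cardinal assumptions. Schlutzenberg \cite{Schlutzenberg} extended the first result to all limits of measurable cardinals of uncountable cofinality. The next level of complexity is the subject of the following problem.

\begin{question}[{\cite[Question 10.5]{LM}}]\label{question:LM}
\leavevmode
\begin{enumerate}
\item Is there a large cardinal assumption that excludes almost disjoint families on $\omega_1$ of size greater than $\aleph_1$ that are $\Pi_1$-definable from parameters in $\HH{\omega_1}\cup\{\omega_1\}$?
\item Is there a large cardinal property of $\kappa$ that excludes almost disjoint families on $\kappa$ of size greater than $\kappa$ that are $\Pi_1$-definable from parameters in $\HH{\kappa}\cup\{\kappa\}$?
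\end{enumerate}
\end{question}

The closest earlier result is \cite[Theorem 7.2]{Schlutzenberg}, which partially addresses (ii). It shows that a $\Pi_1(\kappa)$-definable mad family on $\kappa$ is consistent with $\kappa$ having large cardinal properties up to that of a Woodin limit of Woodin cardinals.

We will give negative answers to both parts. For (i), we show that every model of $\ZFC$ has an extension by a forcing of size less than $\beth_\omega$ that contains a $\Pi_1(\omega_1)$-definable mad family on $\omega_1$ (Theorem \ref{theorem:Omega1}). Such a family is therefore compatible with every large cardinal assumption that survives small forcing. For (ii), we show that the critical point $\kappa$ of an I3-, I1- or I0-embedding can be forced to carry a $\Pi_1(\kappa)$-definable mad family while remaining the critical point of an embedding of the same kind (Theorem \ref{theorem:I0}). If maximality is not required, then it already suffices that $\kappa$ is inaccessible and $\VV_\kappa$ satisfies $\VV=\HOD$ (Proposition \ref{proposition:HOD}).

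The proofs have three parts. First, we force a $\Sigma_1$-definable enumeration of $\HH{\kappa^+}$ from a generic parameter. Next, we force this parameter to be recoverable from the unique solution $p$ of a $\Pi_1$-formula. Finally, we build a mad family in which each member encodes $p$ together with evidence of its own membership. The last step adapts the coding method of \cite{Miller}, of which \cite{Schlutzenberg} contains an earlier uncountable version. The second step depends on the cardinal. At large cardinals we code into the continuum function below $\kappa$. At $\omega_1$ we code into the values of a perfect family of cardinal characteristics of the continuum. The origins of the individual techniques are given where they are used.

Throughout, we use that the classes of $\Sigma_1$- and $\Pi_1$-formulas are closed under bounded quantification, up to equivalence in $\ZFC$. We also use that $\Sigma_1$-formulas are absolute between $\HH{\kappa^+}$ and $\VV$. The theory $\ZFC^-$ is $\ZFC$ without Power Set and with Collection. We write $\pair{\alpha,\beta}$ for G\"odel pairing and set $\pair{\alpha,\beta,\gamma}=\pair{\alpha,\pair{\beta,\gamma}}$. Apart from textbook facts about forcing (see \cite{BJ} and \cite{Cummings}), the only result quoted in the proofs is a preservation theorem from \cite{DF}.

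The paper is organized as follows. Section \ref{section:HOD} treats families that need not be maximal and illustrates the coding in its simplest form. Section \ref{section:Mad} contains the construction of mad families from definable enumerations, and Section \ref{section:Generating} shows how to force such enumerations. The two main theorems are proved in Sections \ref{section:Omega1} and \ref{section:I0}. Section \ref{section:Questions} lists some remaining problems.


\section{Almost disjoint families from definable well-orderings}\label{section:HOD}

We begin with a simple case that shows what $\Pi_1$-formulas can do and $\Sigma_1$-formulas cannot: they can check that a given structure is all of $\VV_\kappa$.

\begin{proposition}\label{proposition:HOD}
Let $\kappa$ be an inaccessible cardinal such that some well-ordering of $\VV_\kappa$ is definable over $\langle\VV_\kappa,\in\rangle$ without parameters. Then there is a $\Pi_1(\kappa)$-definable almost disjoint family on $\kappa$ of size $2^\kappa$.
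\end{proposition}

If $\VV=\HOD$, then the hypothesis holds for all inaccessible $\kappa$ with $\VV_\kappa\prec_{\Sigma_2}\VV$, and hence for all strong cardinals. The following coding is used in all our arguments.

\begin{definition}
Let $\kappa$ be an infinite cardinal. A function $z\in{}^\kappa2$ is a \emph{code} if the relation $\Set{\langle\alpha,\beta\rangle}{z(\pair{\alpha,\beta})=1}$ on $\kappa$ is well-founded and extensional. Its \emph{value} $\dec{z}$ is the image of $0$ under the transitive collapse of this relation.
\end{definition}

The values of codes are exactly the elements of $\HH{\kappa^+}$. By permuting $\kappa\setminus\{0\}$, we see that each of them has $2^\kappa$ codes. The set of codes and the map $z\mapsto\dec{z}$ are $\Delta_1(\kappa)$-definable and absolute for transitive models of $\ZFC^-$ containing $\kappa$.

\begin{lemma}\label{lemma:Vkappa}
For every ordinal $\kappa$, the set $\{\VV_\kappa\}$ is $\Pi_1(\kappa)$-definable.
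\end{lemma}

\begin{proof}
By induction on rank, we have $N=\VV_\kappa$ if and only if all elements of $N$ have rank less than $\kappa$ and all subsets of $N$ of rank less than $\kappa$ belong to $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:HOD}]
Order ${}^{<\kappa}2$ first by length and then by the given well-ordering. The result has order-type $\kappa$, and its rank function $e:{}^{<\kappa}2\to\kappa$ is obtained from $\VV_\kappa$ by a $\Delta_1$-operation. For $z\in{}^\kappa2$, set
\[x_z=\Set{\pair{\alpha,e(z\restriction\alpha),z(\alpha)}}{\alpha<\kappa}.\]
If $z(\gamma)\neq z'(\gamma)$, then every common element of $x_z$ and $x_{z'}$ has first coordinate less than $\gamma$. Thus the sets $x_z$ with $\dec{z}=\VV_\kappa$ form an almost disjoint family of size $2^\kappa$.

A set $x\subseteq\kappa$ is in this family if and only if it has the form $\Set{\pair{\alpha,f(\alpha),z(\alpha)}}{\alpha<\kappa}$, where $z$ is a code, $\dec{z}=\VV_\kappa$, and the function $e$ computed from $\dec{z}$ satisfies $f(\alpha)=e(z\restriction\alpha)$ for all $\alpha<\kappa$. The functions $f$ and $z$ can be read off from $x$. By Lemma \ref{lemma:Vkappa}, this is a $\Pi_1(\kappa)$-definition.
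\end{proof}


\section{Mad families from definable enumerations}\label{section:Mad}

To obtain maximal families, we need to enumerate all subsets of $\kappa$ definably. The next theorem allows the enumeration to belong to an inner model, which will be essential at $\omega_1$.

\begin{theorem}\label{theorem:Mad}
Let $\kappa$ be an uncountable regular cardinal, let $W$ be an inner model of $\ZFC$ with $(\kappa^+)^W=\kappa^+$, and let $p\in\HH{\kappa^+}^W$. Assume the following.
\begin{enumerate}
\item The set $\{p\}$ is $\Pi_1(\kappa)$-definable in $\VV$.
\item There is a surjection $F:\kappa^+\to\HH{\kappa^+}^W$ and a $\Sigma_1$-formula $\varphi$ such that $\varphi(\cdot,\cdot,\kappa,p)$ defines $F$ both in $W$ and in $\VV$.
\end{enumerate}
Then there is a set $\calA\in W$ of size $\kappa^+$ that is a mad family on $\kappa$ in $W$ and is $\Pi_1(\kappa)$-definable in $\VV$.
\end{theorem}

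Fix $\kappa$, $W$, $p$, $F$ and $\varphi$ as above for the rest of this section. We start with a way of writing information into a set without losing almost disjointness.

The \emph{columns} are the sets $C_i=\Set{\pair{i,\alpha}}{\alpha<\kappa}$ for $i<\kappa$. Given $x\subseteq\kappa$, define $z^x\in{}^\kappa2$ by letting $z^x(i)=1$ if and only if $x\cap C_i$ has a greatest element $\pair{i,\alpha}$ and $\alpha$ is odd.

Suppose that $y\subseteq\kappa$, $b:\kappa\to\mathcal{P}(\kappa)$ and $z\in{}^\kappa2$, and that $y$ and all values of $b$ have bounded intersection with each column. For $i<\kappa$, let $\alpha_i$ be the least ordinal of parity $z(i)$ such that $\pair{i,\alpha_i}$ lies above all elements of $C_i\cap(y\cup\bigcup_{k\leq i}b(k))$. Since $\kappa$ is regular, we have $\alpha_i<\kappa$. Define
\[x(y,b,z)=y\cup\Set{\pair{i,\alpha_i}}{i<\kappa}.\]

\begin{lemma}\label{lemma:Writing}
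The set $x=x(y,b,z)$ has bounded intersection with every column and satisfies $z^x=z$. If $k<\kappa$ and $y\cap b(k)$ is bounded in $\kappa$, then so is $x\cap b(k)$.
\end{lemma}

\begin{proof}
The greatest element of $x\cap C_i$ is $\pair{i,\alpha_i}$, and it is not in $b(k)$ if $i\geq k$.
\end{proof}

We order $\ran(F)$ by comparing least $F$-preimages, and use the term \emph{$F$-least} for this well-ordering. Call a transitive model $N$ of $\ZFC^-$ \emph{suitable} if $\kappa,p\in N$ and, in $N$, the formula $\varphi(\cdot,\cdot,\kappa,p)$ defines a surjection from the ordinals onto the universe.

\begin{lemma}\label{lemma:Suitable}
\leavevmode
\begin{enumerate}
\item Every element of $\HH{\kappa^+}^W$ belongs to a suitable model in $\HH{\kappa^+}^W$.
\item Let $N$ be suitable, let $a\in N$ and let $R$ be a property that is absolute between $N$ and $\VV$. Then the statement that $a$ is the $F$-least set with property $R$ is absolute between $N$ and $\VV$.
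\end{enumerate}
\end{lemma}

\begin{proof}
For (i), work in $W$ and take a transitive elementary submodel of $\HH{\kappa^+}$ of size $\kappa$ that contains $\kappa$, $p$ and the given set. For (ii), upward absoluteness shows that the surjection defined in $N$ is $F\restriction(N\cap\On)$. So $N$ is an initial segment of $\ran(F)$, and it computes the ordering of this segment correctly.
\end{proof}

A \emph{certificate} for a triple $\langle s,y,b\rangle$ is a code whose value has the form $\langle p,N,s,y,b\rangle$, where $N$ is a suitable model containing $s$, $y$ and $b$. This notion is absolute for transitive models of $\ZFC^-$ that contain $\kappa$ and $p$.

\begin{proof}[Proof of Theorem \ref{theorem:Mad}]
In $W$, we define $y_\xi$, $b_\xi$, $z_\xi$ and $x_\xi$ by recursion on $\xi<\kappa^+$. Write $s_\xi=\seq{\langle y_\eta,b_\eta,z_\eta\rangle}{\eta<\xi}$.
\begin{enumerate}[label=(\alph*)]
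\item $y_\xi$ is the $F$-least unbounded subset of $\kappa$ that has bounded intersection with every column and with $x_\eta$ for all $\eta<\xi$.
\item $b_\xi$ is the $F$-least surjection from $\kappa$ onto $\{\emptyset\}\cup\Set{x_\eta}{\eta<\xi}$.
\item $z_\xi$ is the $F$-least certificate for $\langle s_\xi,y_\xi,b_\xi\rangle$.
\item $x_\xi=x(y_\xi,b_\xi,z_\xi)$.
\end{enumerate}
By Lemma \ref{lemma:Writing}, the columns and the sets $x_\eta$ with $\eta<\xi$ form an almost disjoint family of size $\kappa$. As $\kappa$ is regular, such a family is not maximal, and so $y_\xi$ exists. The certificate in (c) exists by Lemma \ref{lemma:Suitable}(i).

Let $\calA$ consist of the columns and the sets $x_\xi$. This is an almost disjoint family of size $\kappa^+$. Suppose that an unbounded set $y\in W$ had bounded intersection with all of its members. Then each $y_\xi$ would either equal $y$ or precede $y$ in the ordering of $\ran(F)$. But the sets $y_\xi$ are pairwise distinct, because $y_\xi\subseteq x_\xi$, and $y$ has at most $\kappa$ predecessors. Hence $\calA$ is a mad family in $W$.

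Call a triple \emph{correct} if it equals $\langle s_\xi,y_\xi,b_\xi\rangle$ for some $\xi<\kappa^+$. We express this by saying that every entry of the sequence in the first coordinate obeys (a)--(d), and that the other two coordinates obey (a) and (b) at the next step. The properties minimized in (a)--(c) and the operation in (d) are absolute. By Lemma \ref{lemma:Suitable}(ii), every suitable model therefore decides the correctness of its own triples as $\VV$ does.

\begin{claim*}
In $\VV$, a set $x\subseteq\kappa$ is equal to some $x_\xi$ if and only if $z^x$ is a code whose value is a tuple $\langle q,N,s,y,b\rangle$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $q=p$.
\item $N$ is a suitable model containing $s$, $y$ and $b$, the triple $\langle s,y,b\rangle$ is correct in $N$, and $x=x(y,b,z^x)$.
\item There is no $\eta<\kappa^+$ such that $F(\eta)$ is a certificate for $\langle s,y,b\rangle$ and $F(\zeta)\neq z^x$ for all $\zeta\leq\eta$.
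\end{enumerate}
\end{claim*}

\begin{proof}[Proof of the Claim]
If $x=x_\xi$, then $z^x=z_\xi$ by Lemma \ref{lemma:Writing}, and (1)--(3) follow from (c) and (d). Conversely, assume (1)--(3). Then $\langle s,y,b\rangle=\langle s_\xi,y_\xi,b_\xi\rangle$ for some $\xi$, and $z^x$ is a certificate for this triple. Let $\eta$ be least with $F(\eta)=z_\xi$. By (3), there is $\zeta\leq\eta$ with $F(\zeta)=z^x$. The minimality of $z_\xi$ gives $z^x=z_\xi$, and so $x=x_\xi$.
\end{proof}

Statement (1) is $\Pi_1$ in $q$ and $\kappa$. In its presence, we may replace $p$ by $q$ in the other two statements. Then (2) is $\Delta_1$. If we write $F(\zeta)\neq z^x$ as $\exists v\,(\varphi(\zeta,v,\kappa,q)\wedge v\neq z^x)$, then (3) is the negation of a $\Sigma_1$-statement. The bound on $\eta$ need not be mentioned, since $\varphi$ only holds of pairs in $F$. Finally, the set of columns and the map $x\mapsto\dec{z^x}$ are $\Delta_1(\kappa)$-definable. It follows that $\calA$ is $\Pi_1(\kappa)$-definable in $\VV$.
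\end{proof}

At $\omega_1$, we will combine this theorem with the following well-known observation.

\begin{lemma}\label{lemma:Indestructible}
A mad family on an uncountable regular cardinal $\kappa$ remains maximal after forcing with a partial order that satisfies the $\kappa$-chain condition.
\end{lemma}

\begin{proof}
Let $q$ force that $\dot{y}$ is an unbounded subset of $\kappa$. The set of $\alpha$ for which some $q_\alpha\leq q$ forces $\alpha\in\dot{y}$ is unbounded. So it has unbounded intersection $I$ with a member $x$ of the family. If $q$ forced the set of $\alpha\in I$ with $q_\alpha$ in the generic filter to be bounded, then the chain condition would yield a bound in the ground model, which is impossible. Hence some extension of $q$ forces $x\cap\dot{y}$ to be unbounded.
\end{proof}


\section{Generating predicates}\label{section:Generating}

We now force enumerations of the kind required above. The forcing is a form of almost disjoint coding that goes back to Harrington \cite{Harrington}. Versions for uncountable cardinals, and their use in forcing $\Sigma_1$-definable well-orderings with parameters, appear in \cite{Luecke}, \cite{HL} and \cite{AHL}. We include the proofs because we need directed closure and a persistence property.

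Let $\kappa$ be an uncountable regular cardinal and let $T\subseteq{}^{<\kappa}2$. Set
\[[T]=\Set{x\in{}^\kappa2}{x\restriction\beta\in T\text{ for all sufficiently large }\beta<\kappa}.\]
Let $\Gamma_T$ be the set of all triples $\langle\alpha,t,a\rangle$ such that $\alpha<\kappa$, $t=\Set{s\in T}{\lh(s)<\alpha}$, $a\subseteq{}^\kappa2$, and $x\restriction\beta\in T$ whenever $x\in a$ and $\alpha\leq\beta<\kappa$. Both sets are $\Delta_1(\kappa,T)$-definable. For arbitrary sets $\tau$ and $\Gamma$, we define the usual valuation
\[\val(\tau,\Gamma)=\Set{\val(\sigma,\Gamma)}{\langle\sigma,q\rangle\in\tau\text{ for some }q\in\Gamma}.\]

\begin{definition}
A set $T\subseteq{}^{<\kappa}2$ is a \emph{generating predicate at $\kappa$} if the following statements hold.
\begin{enumerate}
\item All elements of $[T]$ are codes, and $\Set{\dec{x}}{x\in[T]}$ is a function $F_0$ with domain $\kappa^+$.
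\item The function $F_T$ defined by $F_T(\xi)=\val(F_0(\xi),\Gamma_T)$ maps $\kappa^+$ onto $\HH{\kappa^+}$.
\end{enumerate}
\end{definition}

This property only depends on $\HH{\kappa^+}$. We have $F_T(\xi)=v$ if and only if
\begin{equation}\label{equation:FT}
\exists x\,\exists\tau\,\big(x\in[T]\ \wedge\ \dec{x}=\langle\xi,\tau\rangle\ \wedge\ v=\val(\tau,\Gamma_T)\big),
\end{equation}
and this is a $\Sigma_1$-statement with parameters $\kappa$ and $T$.

\begin{lemma}\label{lemma:Generating}
If $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$, then there is a ${<}\kappa$-directed closed partial order of size less than $\beth_\omega(\kappa)$ that adds a generating predicate at $\kappa$.
\end{lemma}

\begin{proof}
After forcing with $\Add{\kappa^+}{1}$, we may assume that there is a surjection $F_0:\kappa^+\to\HH{\kappa^+}$. Let $X$ consist of one code for each pair $\langle\xi,F_0(\xi)\rangle$. The conditions of $\PPP$ are the triples $\langle\alpha,t,a\rangle$ with $\alpha<\kappa$, $t\subseteq{}^{<\alpha}2$, $a\subseteq X$ and $|t|,|a|<\kappa$. We let $\langle\alpha',t',a'\rangle\leq\langle\alpha,t,a\rangle$ if
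\begin{enumerate}
\item $\alpha\leq\alpha'$, $a\subseteq a'$ and $t=\Set{s\in t'}{\lh(s)<\alpha}$, and
\item $x\restriction\beta\in t'$ for all $x\in a$ and $\alpha\leq\beta<\alpha'$.
\end{enumerate}
The coordinatewise union of a directed set of fewer than $\kappa$ conditions is a lower bound for it. Conditions with the same first two coordinates are compatible, so $\PPP$ satisfies the $\kappa^+$-chain condition. Every condition can be extended so as to raise the first coordinate to any larger ordinal below $\kappa$, and to add any element of $X$ to the third.

Let $G$ be $\PPP$-generic and let $T$ be the union of the second coordinates of its elements. Then $X\subseteq[T]$ and $G\subseteq\Gamma_T$. Moreover, any $\langle\alpha,t,a\rangle\in\PPP\cap\Gamma_T$ is compatible with any $\langle\alpha',t',a'\rangle\in G$ with $\alpha'\geq\alpha$, because $\langle\alpha',t',a\cup a'\rangle$ extends both. Thus $G=\PPP\cap\Gamma_T$.

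\begin{claim*}
$[T]=X$ holds in $\VV[G]$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Otherwise, some condition $q_0=\langle\alpha_0,t_0,a_0\rangle$ forces that $\dot{x}\in{}^\kappa2\setminus X$ and that $\dot{x}\restriction\beta\in\dot{T}$ for all $\beta\geq\alpha_0$. Using the closure of $\PPP$, choose a descending sequence of conditions $q_n=\langle\alpha_n,t_n,a_n\rangle$ such that $\alpha_{n+1}>\alpha_n$, the condition $q_{n+1}$ decides $\dot{x}\restriction\alpha_n$, and it forces $\dot{x}\restriction\alpha_{n+1}\neq x\restriction\alpha_{n+1}$ for all $x\in a_n$. The union $\langle\alpha,t,a\rangle$ of this sequence decides $\dot{x}\restriction\alpha$ to be different from $x\restriction\alpha$ for all $x\in a$. Then its extension $\langle\alpha+1,t\cup\Set{x\restriction\alpha}{x\in a},a\rangle$ forces $\dot{x}\restriction\alpha\notin\dot{T}$, a contradiction.
\end{proof}

Since $\PPP\subseteq\HH{\kappa^+}$ satisfies the $\kappa^+$-chain condition, every element of $\HH{\kappa^+}^{\VV[G]}$ has a $\PPP$-name $\tau\in\HH{\kappa^+}^\VV=\ran(F_0)$. For such names, we have $\val(\tau,G)=\val(\tau,\Gamma_T)$. Hence $T$ is a generating predicate in $\VV[G]$.
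\end{proof}

\begin{lemma}\label{lemma:Persistence}
Let $T$ be a generating predicate at $\kappa$ in a model $W$ of $\ZFC$, let $\QQQ$ be a partial order such that $\QQQ\times\QQQ$ satisfies the $\kappa$-chain condition in $W$, and let $H$ be $\QQQ$-generic over $W$. Then \eqref{equation:FT} defines the same function in $W$ and in $W[H]$.
\end{lemma}

\begin{proof}
It suffices to show that $[T]^{W[H]}\subseteq W$. Assume that $q$ forces $\dot{x}\in[T]\setminus W$. Then all proper initial segments of $\dot{x}$ are forced to be in $W$. So for each $\alpha<\kappa$ there are $q^0_\alpha,q^1_\alpha\leq q$ and $\beta_\alpha\geq\alpha$ such that the two conditions decide $\dot{x}\restriction\alpha$ in the same way and $\dot{x}(\beta_\alpha)$ in different ways. Pick an unbounded $I\subseteq\kappa$ with $\beta_\alpha<\alpha'$ for all $\alpha<\alpha'$ in $I$. Then the pairs $\langle q^0_\alpha,q^1_\alpha\rangle$ with $\alpha\in I$ form an antichain in $\QQQ\times\QQQ$, a contradiction.
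\end{proof}


\section{The first uncountable cardinal}\label{section:Omega1}

This section answers the first part of Question \ref{question:LM}.

\begin{theorem}\label{theorem:Omega1}
There is a partial order of size less than $\beth_\omega$ that preserves $\omega_1$ and forces the existence of a $\Pi_1(\omega_1)$-definable mad family on $\omega_1$ of size $\aleph_2$.
\end{theorem}

We have to turn a generic subset of $\omega_1$ into the unique solution of a $\Pi_1$-formula. Abraham and Shelah \cite{AS} made arbitrary relations on the reals $\Sigma^2_2$-definable by coding them into products of Suslin trees. We need a coding that is compatible with Lemmas \ref{lemma:Indestructible} and \ref{lemma:Persistence}, and we obtain one from localization by slaloms. The idea of making many localization numbers independent by separating the scales of their parameters is due to Goldstern and Shelah \cite{GS}. The linkedness argument below is of the type used by Kamo and Osuga \cite{KO}.

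Define natural numbers $h_i$ and $m_i$ by the recursion
\[h_i=2^{1+m_0+\cdots+m_{i-1}},\qquad m_i=h_i^{\,i+1},\]
and set $K=\prod_{i<\omega}m_i$. Note that $h_{i+1}\geq m_i$. Fix a recursive bijection $i\mapsto u_i$ between $\omega$ and ${}^{<\omega}2$, and set $a_r=\Set{i<\omega}{u_i\subseteq r}$ for $r\in{}^\omega2$. The sets $a_r$ are infinite and have pairwise finite intersections.

\begin{definition}
Let $r\in{}^\omega2$ and $0<k<\omega$.
\begin{enumerate}
\item An \emph{$(r,k)$-slalom} is a function $\sigma$ on $a_r$ with $\sigma(i)\subseteq m_i$ and $|\sigma(i)|\leq h_i^k$ for all $i\in a_r$. It \emph{captures} $y\in K$ if $y(i)\in\sigma(i)$ for all but finitely many $i\in a_r$.
\item A set $Y\subseteq K$ is \emph{$r$-small} if a single $(r,1)$-slalom captures all of its elements.
\item A set $Y\subseteq K$ is \emph{$r$-Luzin} if it is uncountable and, for all $0<l<\omega$, every $(r,l)$-slalom captures only countably many of its elements.
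\end{enumerate}
\end{definition}

Since $h_i^k<m_i$ for $i\geq k$, the set captured by a slalom is meager in $K$. Hence $\CH$ implies that there is an $r$-Luzin set for every $r$. No set with an $r$-Luzin subset is $r$-small.

Let $\LLL_r$ consist of all triples $\langle n,s,Z\rangle$ such that $n<\omega$, $s$ is the restriction of an $(r,1)$-slalom to $a_r\cap n$, and $Z$ is a subset of $K$ with $|Z|\leq h_n$. We let $\langle n',s',Z'\rangle\leq\langle n,s,Z\rangle$ if $n\leq n'$, $s\subseteq s'$, $Z\subseteq Z'$, and $y(i)\in s'(i)$ for all $y\in Z$ and $i\in a_r\cap[n,n')$.

For a condition $q=\langle n,s,Z\rangle$ and $n'\geq n$, let $q[n']=\langle n',s',Z\rangle$ be the extension with $s'(i)=\Set{y(i)}{y\in Z}$ for $i\in a_r\cap[n,n')$. These extensions show that $\LLL_r$ forces the ground model version of $K$ to be $r$-small. They also show that the conditions with $2|Z|\leq h_n$ are dense. Two such conditions with the same $n$ and $s$ are compatible, so $\LLL_r$ is Knaster.

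\begin{lemma}\label{lemma:SingleStep}
If $r\neq r'$, then every $r$-Luzin set remains $r$-Luzin after forcing with $\LLL_{r'}$.
\end{lemma}

\begin{proof}
Let $Y$ be $r$-Luzin and assume that $q$ forces $\dot{\sigma}$ to be an $(r,k)$-slalom capturing uncountably many elements of $Y$. Then we find an uncountable $Y'\subseteq Y$, a number $n_0$, and conditions $q_y=\langle n,s,Z_y\rangle\leq q$ for $y\in Y'$, all with the same $n$ and $s$, such that $q_y$ forces $y(i)\in\dot{\sigma}(i)$ for all $i\in a_r\setminus n_0$. All but finitely many $i\in a_r$ satisfy
\[i\notin a_{r'},\qquad i\geq\max\{n,n_0\}\qquad\text{and}\qquad h_n\cdot(h_i^k+1)\leq h_{i+1}.\]
Fix such an $i$ and write $q_y[i+1]=\langle i+1,s_y,Z_y\rangle$. Since $i\notin a_{r'}$, the domain of $s_y$ is $a_{r'}\cap i$. So there are at most $2^{m_0+\cdots+m_{i-1}}\leq h_i$ possibilities for $s_y$.

Any $h_i^k+1$ of the conditions $q_y[i+1]$ that share their second coordinate have a common extension, because the union of their third coordinates has at most $h_{i+1}$ elements. This extension forces all corresponding values $y(i)$ into $\dot{\sigma}(i)$. Hence at most $h_i^k$ values $y(i)$ occur for each possibility of $s_y$, and therefore
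\[|\Set{y(i)}{y\in Y'}|\leq h_i^{k+1}.\]
It follows that an $(r,k+1)$-slalom in the ground model captures all elements of $Y'$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:Iteration}
Let $r\in{}^\omega2$ and let $\seq{\QQQ_\alpha}{\alpha\leq\delta}$ be a finite support iteration in which each iterand is forced to be either trivial or of the form $\LLL_{r'}$ with $r'\neq r$. Then every $r$-Luzin set remains $r$-Luzin after forcing with $\QQQ_\delta$.
\end{lemma}

\begin{proof}
We argue by induction on $\delta$. The successor step is Lemma \ref{lemma:SingleStep}, and no new slaloms appear at limits of uncountable cofinality. Assume that $\delta$ has countable cofinality, that $Y$ is $r$-Luzin, and that $H$ is $\QQQ_\delta$-generic. Suppose that an $(r,k)$-slalom $\sigma=\val(\dot{\sigma},H)$ captures uncountably many elements of $Y$.

For $\beta<\delta$ and $n<\omega$, let $Y_{\beta,n}$ be the set of $y\in Y$ for which a condition in $H\cap\QQQ_\beta$ forces in $\QQQ_\delta$ that $y(i)\in\dot{\sigma}(i)$ for all $i\in a_r\setminus n$. One of these sets is uncountable, and it belongs to $\VV[H\cap\QQQ_\beta]$. We have $\Set{y(i)}{y\in Y_{\beta,n}}\subseteq\sigma(i)$ for all $i\in a_r\setminus n$. So these sets of values define an $(r,k)$-slalom in $\VV[H\cap\QQQ_\beta]$ that captures all elements of $Y_{\beta,n}$. This contradicts the induction hypothesis.
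\end{proof}

Fix a standard way of viewing some of the elements of ${}^\omega2$ as countable well-orderings with a distinguished subset. We say that such an $r$ \emph{describes} $s\in{}^{<\omega_1}2$ if $s$ is the characteristic function of the distinguished subset after transitive collapse. This relation is $\Delta_1$-definable and absolute. Every $s$ is described by some $r$, and every $r$ describes at most one $s$.

\begin{proof}[Proof of Theorem \ref{theorem:Omega1}]
Force $\CH$ with $\Add{\omega_1}{1}$ and then apply Lemma \ref{lemma:Generating}. We obtain a model $W$ of $\CH$ with a generating predicate $T$ at $\omega_1$. In particular, $2^{\aleph_1}=\aleph_2$ holds in $W$. Let $p\in({}^{\omega_1}2)^W$ be a code for the pair $\langle T,\HH{\omega_1}^W\rangle$.

In $W$, let $\QQQ$ be a finite support iteration of length $\omega_2$ of partial orders of the form $\LLL_r$, where $r$ is forced not to describe an initial segment of $p$. By the usual bookkeeping, we arrange that every such $r$ in the final model is used at cofinally many stages. Then $\QQQ$ is Knaster, so $\QQQ\times\QQQ$ satisfies the countable chain condition. Let $H$ be $\QQQ$-generic over $W$.

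\begin{claim*}
In $W[H]$, the set $p$ is the unique code $q\in{}^{\omega_1}2$ whose value is a pair $\langle T',R\rangle$ with the following property:
\begin{quote}
for every $\alpha<\omega_1$, there is an $r\in R\cap{}^\omega2$ such that $r$ describes $q\restriction\alpha$ and $R\cap K$ is not $r$-small.
\end{quote}
\end{claim*}

\begin{proof}[Proof of the Claim]
Given $\alpha<\omega_1$, pick $r\in W$ that describes $p\restriction\alpha$, and pick a set $Y$ that is $r$-Luzin in $W$. The iteration never uses $r$, so $Y$ is $r$-Luzin in $W[H]$ by Lemma \ref{lemma:Iteration}. Since $Y\subseteq\HH{\omega_1}^W\cap K$, this shows that $p$ has the stated property.

Now let $q\neq p$ be a code with value $\langle T',R\rangle$, and pick $\alpha<\omega_1$ with $q\restriction\alpha\neq p\restriction\alpha$. If $r$ describes $q\restriction\alpha$, then $r$ does not describe an initial segment of $p$. So $r$ is used cofinally often. The set $R\cap K$ has size at most $\aleph_1$, and hence it is contained in an intermediate model of the iteration. A later use of $\LLL_r$ makes it $r$-small. Thus $q$ does not have the stated property.
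\end{proof}

The statement that $R\cap K$ is not $r$-small is $\Pi_1$ in $r$ and $R$, and the quantifiers in front of it are bounded. The claim therefore shows that $\{p\}$ is $\Pi_1(\omega_1)$-definable in $W[H]$. Since $T$ is the first coordinate of $\dec{p}$, Lemma \ref{lemma:Persistence} shows that a single $\Sigma_1$-formula with parameters $\omega_1$ and $p$ defines $F_T^W$ in both $W$ and $W[H]$.

We can now apply Theorem \ref{theorem:Mad} in $W[H]$ to the inner model $W$. It yields a mad family of $W$ of size $\aleph_2$ that is $\Pi_1(\omega_1)$-definable in $W[H]$. By Lemma \ref{lemma:Indestructible}, this family is still maximal in $W[H]$. All partial orders used have size less than $\beth_\omega$ and preserve $\omega_1$.
\end{proof}


\section{Critical points of rank-into-rank embeddings}\label{section:I0}

We turn to the second part of Question \ref{question:LM}. A non-trivial elementary embedding $j$ with critical point below $\lambda$ is an \emph{I3-}, \emph{I1-} or \emph{I0-embedding} if it maps $\VV_\lambda$, $\VV_{\lambda+1}$ or $\LL(\VV_{\lambda+1})$, respectively, to itself. Here $\lambda$ is the supremum of the critical sequence of $j$.

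\begin{theorem}\label{theorem:I0}
Let $\kappa$ be the critical point of an I3-, I1- or I0-embedding. Then there is a set forcing extension in which $\kappa$ is the critical point of an embedding of the same kind and there is a $\Pi_1(\kappa)$-definable mad family on $\kappa$ of size $\kappa^+$.
\end{theorem}

In the resulting model, the same formula defines this family in $\VV_\lambda$, which is a model of $\ZFC$ where $\kappa$ is supercompact, extendible and $n$-huge for every $n$.

By an \emph{Easton iteration}, we mean an iteration that takes direct limits at inaccessible stages and inverse limits elsewhere, that is non-trivial only at uncountable cardinals, and whose iterand at each stage $\alpha$ is forced to be ${<}\alpha$-directed closed. We identify conditions with their restrictions to their supports. We use the following result of Dimonte and Friedman.

\begin{theorem}[\cite{DF}]\label{theorem:DF}
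Let $j$ be an I3-, I1- or I0-embedding and let $\seq{\PPP_\alpha}{\alpha\leq\lambda}$ be an Easton iteration with $\PPP_\alpha\in\VV_\lambda$ and $j(\PPP_\alpha)=\PPP_{j(\alpha)}$ for all $\alpha<\lambda$. Then some $\PPP_\lambda$-generic extension contains an embedding of the same kind that extends $j\restriction\VV_\lambda$.
\end{theorem}

Let $\kappa$ be the critical point of $j$ and let $\vec{\PPP}=\seq{\PPP_\alpha}{\alpha<\kappa}$ be an Easton iteration with $\PPP_\alpha\in\VV_\kappa$ for all $\alpha<\kappa$. Then $j(\vec{\PPP})$ end-extends $\vec{\PPP}$, and therefore $j^{n+1}(\vec{\PPP})$ end-extends $j^n(\vec{\PPP})$ for every $n$. The union of these iterations, followed by an inverse limit, satisfies the hypothesis of Theorem \ref{theorem:DF}. We call it the \emph{$j$-extension} of $\vec{\PPP}$.

\begin{lemma}\label{lemma:FirstStep}
Let $j$ be an I3-, I1- or I0-embedding with critical point $\kappa$. In some set forcing extension, $\kappa$ is the critical point of an embedding of the same kind and there is a generating predicate at $\kappa$.
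\end{lemma}

\begin{proof}
Let $\vec{\PPP}$ be an Easton iteration of length $\kappa$ that forces at each Mahlo cardinal $\alpha$ with a partial order given by Lemma \ref{lemma:Generating}, and that is trivial at all other stages. This is possible because each Mahlo cardinal $\alpha$ remains inaccessible after forcing with $\PPP_\alpha$. We choose names of minimal rank, so that $\PPP_\alpha\in\VV_\kappa$ for all $\alpha<\kappa$.

Apply Theorem \ref{theorem:DF} to the $j$-extension of $\vec{\PPP}$. By elementarity, stage $\kappa$ of this iteration adds a generating predicate at $\kappa$. The remaining stages are closed below the next Mahlo cardinal and do not change $\HH{\kappa^+}$.
\end{proof}

It remains to code the generating predicate into $\VV_\kappa$. We use McAloon's method \cite{McAloon} of coding into the continuum function, in a version that also codes its own generic filter.

\begin{proof}[Proof of Theorem \ref{theorem:I0}]
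By Lemma \ref{lemma:FirstStep}, we may start in a model $W$ with an embedding $j$ of the given kind with critical point $\kappa$ and a generating predicate $T$ at $\kappa$. Working in $W$, fix a bijection $h:\kappa\to\VV_\kappa$. Let $\seq{\nu_i}{i<\kappa}$ be the increasing enumeration of the fixed points of the $\beth$-function below $\kappa$ that are not limits of such fixed points.

We define an Easton iteration $\seq{\QQQ_\alpha}{\alpha<\kappa}$ that is non-trivial exactly at the stages $\nu_i$, and we write $H_\alpha$ for the generic filter on $\QQQ_\alpha$. In $W[H_{\nu_i}]$, set $c(i)=1$ if one of the following statements holds, and $c(i)=0$ otherwise.
\begin{enumerate}
\item $i=\pair{0,\alpha,\beta}$ and $h(\alpha)\in h(\beta)$.
\item $i=\pair{1,\alpha,0}$ and $h(\alpha)\in T$.
\item $i=\pair{2,\alpha,\beta}$ and $h(\alpha)\in H_{\nu_\beta}$.
\end{enumerate}
The last clause makes sense because $\beta\leq\pair{2,\alpha,\beta}$. At stage $\nu=\nu_i$, we force with $\Add{\nu^{++}}{1}$ if $c(i)=0$, and with $\Add{\nu^+}{(2^\nu)^{++}}$ if $c(i)=1$. Both partial orders preserve $\nu^+$, and afterwards $2^{\nu^+}=\nu^{++}$ holds if and only if $c(i)=0$.

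Let $U$ be a generic extension of $W$ by the $j$-extension of this iteration, as provided by Theorem \ref{theorem:DF}. Then $\kappa$ is the critical point of an embedding of the given kind in $U$. Let $H=H_\kappa$. The first non-trivial stage at or above $\kappa$ is the next fixed point of the $\beth$-function after $\kappa$, and hence $\HH{\kappa^+}^U=\HH{\kappa^+}^{W[H]}$. Since $\kappa$ is Mahlo in $W$, the direct limit $\QQQ_\kappa\subseteq\VV_\kappa^W$ is $\kappa$-Knaster. Moreover, we have $H=\bigcup_{\beta<\kappa}H_{\nu_\beta}$.

\begin{claim*}
The sets $\{T\}$ and $\{H\}$ are $\Sigma_1(\kappa,\VV_\kappa^U)$-definable in $U$.
\end{claim*}

\begin{proof}[Proof of the Claim]
For each $i<\kappa$, the partial order $\QQQ_{\nu_i}$ has size less than $\nu_i$, and the rest of the iteration adds no bounded subsets of $\nu_i$. So $\nu_i$ remains a fixed point of the $\beth$-function in $U$. The fixed points form a closed class, and forcing creates no new ones. Therefore $W$ and $U$ have the same fixed points below $\kappa$, and the sequence $\seq{\nu_i}{i<\kappa}$ has the same definition in both models.

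The stages after $\nu_i$ are closed below $\nu_{i+1}$. Hence $c(i)=0$ if and only if $2^{\nu_i^+}=\nu_i^{++}$ holds in $U$. This shows that $c$ is definable over $\langle\VV_\kappa^U,\in\rangle$ without parameters. By (i), the function $h$ is the transitive collapse of a relation on $\kappa$ that can be read off from $c$. By (ii) and (iii), we have
\[T=\Set{h(\alpha)}{c(\pair{1,\alpha,0})=1}\quad\text{and}\quad H=\Set{h(\alpha)}{\exists\beta<\kappa\ c(\pair{2,\alpha,\beta})=1}.\qedhere\]
\end{proof}

By Lemma \ref{lemma:Persistence}, the formula \eqref{equation:FT} defines the surjection $F_T^W:\kappa^+\to\HH{\kappa^+}^W$ in $W[H]$, and hence also in $U$. Every element of $\HH{\kappa^+}^U$ has a $\QQQ_\kappa$-name in $\HH{\kappa^+}^W$. Therefore
\[F(\xi)=\val(F_T^W(\xi),H)\]
defines a surjection from $\kappa^+$ onto $\HH{\kappa^+}^U$. By the claim, $F$ is $\Sigma_1(\kappa,\VV_\kappa^U)$-definable in $U$. By Lemma \ref{lemma:Vkappa}, we can apply Theorem \ref{theorem:Mad} in $U$, with $U$ itself as the inner model and $p=\VV_\kappa^U$. This yields the desired family.
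\end{proof}


\section{Open questions}\label{section:Questions}

The coding in Section \ref{section:Omega1} requires $2^{\aleph_0}>\aleph_1$, because $\CH$ produces $r$-Luzin sets for all $r$. It also requires some of the associated cardinal characteristics to equal $\aleph_1$, which is incompatible with Martin's Axiom. This leaves two natural situations untouched.

\begin{question}
Are large cardinals consistent with the conjunction of $\diamondsuit$ and the existence of a $\Pi_1(\omega_1)$-definable mad family on $\omega_1$?
\end{question}

\begin{question}
Is Martin's Maximum consistent with the existence of a $\Pi_1(\omega_1)$-definable mad family on $\omega_1$?
\end{question}

At large cardinals, all our examples use a definable well-ordering of $\VV_\kappa$. We do not know whether large cardinals alone can produce them.

\begin{question}
Is it consistent that $\kappa$ is supercompact and no almost disjoint family on $\kappa$ of size greater than $\kappa$ is $\Pi_1$-definable from parameters in $\HH{\kappa}\cup\{\kappa\}$?
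\end{question}


\end{document}
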